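\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand \C{{\mathbb C}}
\newcommand \PP{{\mathbb P}}
\newcommand \g{{\mathfrak g}}
\newcommand \SU{{\mathrm{SU}}}
\newcommand \SL{{\mathrm{SL}}}
\newcommand \SO{{\mathrm{SO}}}
\newcommand \tr{\operatorname{tr}}
\newcommand \diag{\operatorname{diag}}

\begin{document}

\title[Matrix coefficients with vanishing moments]{Classification of the irreducible matrix coefficients of $\SU(2)$ with vanishing moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the matrix coefficients $\langle u,gv\rangle$ of irreducible representations of $\SU(2)$ all of whose positive powers have integral zero. This proves Mathieu's conjecture for these functions, and in particular for all complex spherical harmonics on $S^2$.
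\end{abstract}

\maketitle

\section{Introduction}\label{intro}

In this paper $K=\SU(2)$, $G=\SL(2,\C)$, and $dg$ is the Haar probability measure on $K$. The \emph{moments} of a regular function $f$ on $G$ are the numbers
\[
m_p(f)=\int_K f(g)^p\,dg,\qquad p\ge1.
\]
We say that $f$ has \emph{vanishing moments} if all of them are zero. Since $f$ takes complex values, this does not force $f=0$.

In \cite{Ma}, Mathieu conjectured that if $f$ has vanishing moments and $h$ is any regular function, then $\int_K f^ph\,dg=0$ for all large $p$. He stated this for every compact connected Lie group and showed that it implies the Jacobian conjecture. Motivated by isospectrality problems, he also proposed that the vanishing of moments should be explained by instability in the sense of invariant theory. For tori, both predictions follow from a theorem of Duistermaat and van der Kallen \cite{DvK}. For $\SU(2)$, Dings and Koelink \cite{DiK} treated the matrix entries relative to a weight basis and certain short sums of them, while M\"uger and Tuset \cite{MT} reduced the problem to an abelian one. Recently, Long \cite{L1} disproved the conjecture for $\SU(2)$ (see \cite{L2} for other groups). His counterexample mixes several irreducible representations, so it leaves open what happens for a matrix coefficient of a single one. As far as we know, this was undecided even for spherical harmonics of arbitrary degree on $S^2$.

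Here we solve this problem. Let $V(n)=\mathrm{Sym}^n(\C^2)$ be the space of binary forms of degree $n$ in the variables $e_1,e_2$, and let $\langle\,,\rangle$ be its $G$-invariant bilinear form. The \emph{matrix coefficients} of $V(n)$ are the functions
\[
f_{u,v}(g)=\langle u,gv\rangle,\qquad u,v\in V(n).
\]
A form $u\in V(n)$ is a \emph{nullform} if it is zero or has a linear factor of multiplicity greater than $n/2$. Our main result reads as follows.

\begin{theorem}\label{thm.main}
Let $n\ge1$, $u,v\in V(n)$ and $f=f_{u,v}$. The following are equivalent.
\begin{enumerate}[(i)]
\item $m_p(f)=0$ for all $p\ge1$.
\item $m_p(f)=0$ for all large $p$.
\item For every regular function $h$ on $G$, $\int_K f^ph\,dg=0$ for all large $p$.
\item At least one of $u$, $v$ is a nullform.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem.harm}
Let $n=2\ell$ and $z=(e_1e_2)^\ell$. The functions $f_{u,z}$, $u\in V(2\ell)$, descend to $S^2$ and are exactly the complex spherical harmonics of degree $\ell$. As $z$ is not a nullform, a spherical harmonic of degree $\ell\ge1$ has vanishing moments if and only if some rotation carries it into the span of $Y_\ell^1,\dots,Y_\ell^\ell$.
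\end{remark}

Each of (i) and (iii) trivially implies (ii), so Theorem \ref{thm.main} follows from Theorems \ref{uno} and \ref{dos} below.

Two applications are given in \S\ref{sec.appl}. The first is that the moments determine a real spherical harmonic of given degree up to finitely many $\SO(3)$-orbits. The second concerns the transvection operators
\[
L_N(u):V(N)\to V(N),\qquad
w\mapsto \sum_{i=0}^k(-1)^i\binom ki\,(\partial_1^{k-i}\partial_2^iu)\,(\partial_1^i\partial_2^{k-i}w),
\]
where $u\in V(2k)$ and $N\ge k$. Their characteristic polynomials go back to Hilbert. A conjecture of Dixmier \cite[Conjecture $3'$]{Di} amounts to saying that, for $k$ even and $N=2k-2$, the operator $L_N(u)$ is nilpotent only if $u$ is a nullform (see \cite{Ab}). We prove this assertion for every $k$ and all sufficiently large $N$.

We briefly describe the proof of Theorem \ref{thm.main}. Following \cite{DvK}, we continue the generating function of the moments from infinity towards the origin. Three steps are involved.
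\begin{enumerate}[(1)]
\item If the set $\{|f|<1\}$ has finite volume in the complexified space, the cycle of integration can be moved until $f$ omits a sector with vertex $0$. This is incompatible with the vanishing of almost all moments.
\item The volume is finite on $G$ if all linear factors of $u$ and of $v$ have multiplicity less than $n/2$. It is finite on the complexified sphere if $u$ has this property and $v=z$.
\item A form with a linear factor of multiplicity exactly $n/2$ can be replaced by a non-zero multiple of $z$ without changing the moments.
\end{enumerate}

The next example shows that the application to transvection operators does not hold for all even $N\ge 2k-2$.

\medskip
\noindent
\textbf{Example:} Let $k=8$, $N=16$ and
\[
u=e_1^{14}e_2^2+e_1^3e_2^{13}=e_1^3e_2^2(e_1^{11}+e_2^{11}),
\]
which is not a nullform. Put $w_j=e_1^je_2^{16-j}$ for $0\le j\le16$, and $w_j=0$ otherwise. Then $L_{16}(u)w_j$ is a combination of $w_{j+6}$ and $w_{j-5}$, so $L_{16}(u)$ shifts the index by $6$ modulo $11$. For $j=7$ the two coefficients are multiples of $1-8+7$ and $-7+8-1$, respectively. Thus $L_{16}(u)w_7=0$, which reflects the non-trivial zero
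\[
\begin{pmatrix}8&8&8\\6&-1&-5\end{pmatrix}=0
\]
of the $3j$-symbol. Since $7$ is the only index in its class modulo $11$, we get $L_{16}(u)^{11}=0$.

\medskip

Two questions are not settled here. We do not treat arbitrary sums of matrix coefficients of one $V(n)$. We also do not prove Dixmier's conjecture, since we have no explicit bound on how large $N$ must be.

\section{Preliminaries}

\subsection{Binary forms}\label{sec.forms}
We normalize $\langle\,,\rangle$ so that
\begin{equation}\label{eq.pairing}
\langle \xi_1\cdots\xi_n,\eta^n\rangle=\prod_{i=1}^n\det(\xi_i,\eta),\qquad \xi_i,\eta\in\C^2.
\end{equation}
A non-zero form in $V(n)$ is \emph{stable} if all its linear factors have multiplicity less than $n/2$. We denote by $T$ the diagonal torus of $G$.

Write $m_p(u,v)=m_p(f_{u,v})$. This is a polynomial, homogeneous of degree $p$ in each of $u$ and $v$. It is invariant under $K\times K$, and hence under $G\times G$. Moreover,
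\begin{equation}\label{eq.swap}
f_{u,v}(g^{-1})=(-1)^nf_{v,u}(g),
\end{equation}
so $u$ and $v$ play symmetric roles.

We will use the following classical result \cite{Hi}.

\begin{theorem}\label{thm.hilbert}
The algebra $R=\C[V(n)]^G$ is finitely generated, and the common zeros of its homogeneous elements of positive degree are the nullforms. If the common zeros of finitely many such elements are exactly the nullforms, then $R$ is a finitely generated module over the subalgebra they generate.
\end{theorem}

\subsection{An integrability estimate}
The next result is part of the semicontinuity theorem of Demailly and Koll\'ar \cite[Theorem 0.2]{DeK}.

\begin{theorem}\label{thm.DK}
Let $\Phi$ be holomorphic on $\C^r$ and let $A\subset\C^r$ be compact. Suppose $0<c<c'$ and $|\Phi|^{-2c'}$ is integrable near $A$. If holomorphic functions $\Psi$ converge to $\Phi$ locally uniformly, then $|\Psi|^{-2c}$ converges to $|\Phi|^{-2c}$ in $L^1$ on a neighbourhood of $A$.
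\end{theorem}

\begin{lemma}\label{lem.vol}
Let $r,s\ge1$ be integers and let $\Phi(x,t)$ be a polynomial on $\C^r\times\C$ with
\[
\Phi(x,0)=U_1(x_1)\cdots U_r(x_r)\ne0 .
\]
Suppose that all roots of the polynomials $U_i$ have multiplicity at most $\mu$, where $1\le\mu<s/r$. Then, for every $M>0$, the function $|t|^{-2r-2}$ is Lebesgue integrable on
\[
\{(x,t): |x_i|\le M,\ 0<|t|\le M,\ |\Phi(x,t)|<|t|^s\}.
\]
\end{lemma}

\begin{proof}
Choose $r/s<c<c'<1/\mu$. By Fubini's theorem, $|\Phi(x,0)|^{-2c'}$ is locally integrable. Theorem \ref{thm.DK} gives $C,\delta>0$ such that
\[
\int_{|x_i|\le M}|\Phi(x,t)|^{-2c}\,dx\le C,\qquad |t|\le\delta.
\]
For $0<|t|\le\delta$, the slice of our set at $t$ therefore has volume at most $C|t|^{2cs}$. Since $2cs-2r-2>-2$, the part $|t|\le\delta$ contributes a finite amount. The remaining part is a bounded set on which the integrand is bounded.
\end{proof}

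\subsection{Moments on algebraic varieties}
We need three facts from algebraic and semialgebraic topology.

\begin{enumerate}[(1)]
\item\label{it.fib} If $f$ is a non-constant regular function on an irreducible complex algebraic variety, there is a finite set $B\subset\C$ such that $f$ is a locally trivial topological fibration over $\C\setminus B$ (see \cite[Corollaire 5.1]{Ve}).

\item\label{it.ret} If $\varphi\ge0$ is a continuous semialgebraic function on a compact semialgebraic set, then $\{\varphi=0\}$ is a deformation retract of $\{\varphi\le\varepsilon\}$ for all small $\varepsilon>0$. Indeed, $\varphi$ is piecewise linear in a suitable triangulation (see \cite{Sh}).

\item\label{it.tri} A compact semialgebraic set has a finite triangulation in which finitely many given closed semialgebraic subsets are subcomplexes (see \cite{Sh}). It also has a semialgebraic triangulation that is of class $C^1$ on each closed simplex (see \cite{OS}). In particular, each of its homology classes is represented by a cycle of semialgebraic $C^1$ simplices.
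\end{enumerate}

\begin{prop}\label{prop.criterion}
Let $X$ be a smooth irreducible complex affine variety of dimension $d$. Let $\omega$ be a regular $d$-form and $f$ a non-constant regular function on $X$, and let $\Gamma$ be a compact $d$-cycle in $X$ with $\int_\Gamma\omega\ne0$. If
\begin{equation}\label{eq.finite}
\int_{\{|f|<1\}}|\omega\wedge\overline\omega|<\infty,
\end{equation}
then $\int_\Gamma f^p\omega\ne0$ for infinitely many $p$.
\end{prop}

\begin{proof}
By resolution of singularities, $X$ is a dense open subset of a smooth projective variety $\overline X$ on which $f$ extends to a morphism $f:\overline X\to\PP^1$. All preimages below are taken in $\overline X$, which we also regard as a compact real algebraic set. Put
\[
Y=X\cup f^{-1}(\{|w|<1\}).
\]
A meromorphic form of top degree is not square integrable near a pole. Hence, by \eqref{eq.finite}, $\omega$ is holomorphic on the open set $Y$. Consequently every $f^p\omega$ is a closed form on $Y$.

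Let $B$ be as in Property \eqref{it.fib}, applied to $X$. After multiplying $f$ by a constant of modulus $1$, we can choose $0<\theta<\pi/2$ so that the closure of the sector
\[
\Sigma=\{w\ne0:|\arg w|<\theta\}
\]
contains no non-zero point of $B$. Set $S=\C\setminus\Sigma$ and $D_\varepsilon=\{|w|\le\varepsilon\}$. Note that $S$ is closed and contains $0$.

We claim that $\Gamma$ is homologous in $Y$ to a cycle lying over $S$. Apply Property \eqref{it.ret} to $|f|$ on the compact sets $f^{-1}(D_{1/2})$ and $f^{-1}(D_{1/2}\cap S)$. We obtain $0<\varepsilon<1/2$ such that $f^{-1}(0)$ is a deformation retract of both $P=f^{-1}(D_\varepsilon)$ and $P\cap f^{-1}(S)$. Thus
\begin{equation}\label{eq.rel}
H_*\big(P,P\cap f^{-1}(S)\big)=0 .
\end{equation}

The set $Z=\{w\in\overline\Sigma:|w|\ge\varepsilon\}$ is disjoint from $B$ and is homeomorphic to a closed half-plane. So $f|_X$ is a trivial fibration over $Z$, and $Z$ has a strong deformation retraction onto its boundary. We lift this retraction to $X$ and extend it by the identity. It follows that $\Gamma$ is homologous in $X$ to a cycle $\Gamma_1$ lying over $S\cup D_\varepsilon$.

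Choose a compact semialgebraic set $A\subset X$ containing $\Gamma_1$, and let
\[
Q=(P\cup A)\cap f^{-1}(S).
\]
Then $\Gamma_1$ lies in $P\cup Q\subset Y$, and $P\cap Q=P\cap f^{-1}(S)$. By Property \eqref{it.tri}, excision and \eqref{eq.rel}, we have $H_d(P\cup Q,Q)=0$. Hence $\Gamma$ is homologous in $Y$ to a cycle $\Gamma'$ in $Q$, as claimed. Using Property \eqref{it.tri} again, we take $\Gamma'$ to be a finite combination of semialgebraic $C^1$ simplices $\sigma:\Delta^d\to Q$.

We next show that $\sigma^*\omega=0$ almost everywhere on $\{f\circ\sigma=0\}$. The fibre $f^{-1}(0)$ is a finite union of smooth locally closed complex subvarieties $W$ of dimension less than $d$. The form $\omega$ restricts to zero on each $W$, so $\sigma^*\omega$ vanishes on the interior of $\sigma^{-1}(W)$. As $\sigma^{-1}(W)$ is semialgebraic, it differs from its interior by a null set.

Consider now the holomorphic function
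\[
I(w)=\int_{\Gamma'}\frac{w}{w-f}\,\omega,\qquad w\in\Sigma .
\]
For real $w>0$ the distance from $w$ to $S$ is $w\sin\theta$, so $|w/(w-f)|\le1/\sin\theta$ on $\Gamma'$. Also, $w/(w-f)\to0$ as $w\to0^+$ at every point where $f\ne0$. Dominated convergence and the previous paragraph yield
\begin{equation}\label{eq.limit}
\lim_{w\to0^+}I(w)=0 .
\end{equation}

On the other hand, for large $w\in\Sigma$ we have
\[
I(w)=\sum_{p\ge0}w^{-p}\int_{\Gamma'}f^p\omega=\sum_{p\ge0}w^{-p}\int_{\Gamma}f^p\omega .
\]
Suppose that only finitely many terms are non-zero. Then $I$ agrees on all of $\Sigma$ with a polynomial in $1/w$ whose constant term is $\int_\Gamma\omega\ne0$. This contradicts \eqref{eq.limit}.
\end{proof}

\begin{remark}
Hypothesis \eqref{eq.finite} cannot be omitted. For instance, take $X=\C^*$, $\omega=dx/x$, $f=x$, and let $\Gamma$ be the unit circle.
\end{remark}

\section{Vanishing of the moments for nullforms}

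This direction is the standard weight argument.

\begin{theorem}\label{uno}
Suppose that $u$ or $v$ is a nullform, and let $f=f_{u,v}$. Then $f$ has vanishing moments. Moreover, for every regular function $h$ on $G$, we have $\int_Kf^ph\,dg=0$ for all large $p$.
\end{theorem}

\begin{proof}
By \eqref{eq.swap} we may assume that $u$ is a nullform. Since $K$ is transitive on $\PP^1$, after a left translation by an element of $K$ we have
\[
u=\sum_{i>n/2}u_ie_1^ie_2^{n-i}.
\]
Let $d_\tau=\diag(\tau,\tau^{-1})$, $|\tau|=1$. Then $f(d_\tau^{-1}g)=\langle d_\tau u,gv\rangle$ involves only positive powers of $\tau$. On the other hand, $h(d_\tau^{-1}g)$ is a Laurent polynomial in $\tau$ whose exponents are at least $-q$, for some $q\ge0$ independent of $g$. For $p>q$, the average of $(f^ph)(d_\tau^{-1}g)$ over $\tau$ is therefore zero, and so is $\int_Kf^ph\,dg$. When $h=1$ we can take $q=0$.
\end{proof}

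\section{Non-vanishing of the moments for all other forms}

\begin{prop}\label{prop.stable}
If $u,v\in V(n)$ are stable, then $m_p(u,v)\ne0$ for infinitely many $p$.
\end{prop}

\begin{proof}
We apply Proposition \ref{prop.criterion} with $X=G$, $\Gamma=K$, $f=f_{u,v}$ and the bi-invariant form
\[
\omega=\frac{da\wedge db\wedge dc}{a},\qquad g=\begin{pmatrix}a&b\\c&d\end{pmatrix}.
\]
The function $f$ is non-constant, because $V(n)$ is irreducible and non-trivial. Since $K$ is a real form of $G$, the restriction of $\omega$ to $K$ is a non-zero multiple of $dg$. It remains to verify \eqref{eq.finite}.

The group $G$ is the union of four sets, according to which entry of $g$ has the largest modulus. These sets are permuted transitively by left and right multiplication by
$\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$.
Such translations preserve $\omega$ and replace $u,v$ by other stable forms. It is thus enough to consider the set where $|a|$ is largest.

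On this set $|a|^2\ge1/2$. Put $t=1/a$, $x=c/a$ and $y=b/a$. Then
\[
|x|,|y|\le1,\qquad 0<|t|\le\sqrt2,\qquad \omega=\pm\, t^{-3}\,dt\wedge dx\wedge dy,
\]
and
\[
tg=\begin{pmatrix}1&y\\x&xy+t^2\end{pmatrix}.
\]
The action of $G$ on $V(n)$ extends to all $2\times2$ matrices and is homogeneous of degree $n$. Hence $\Phi(x,y,t)=t^nf(g)=\langle u,(tg)v\rangle$ is a polynomial.

At $t=0$ the above matrix sends $e_1$ to $\eta=e_1+xe_2$ and $e_2$ to $y\eta$. Therefore
\[
\Phi(x,y,0)=\langle u,(e_1+xe_2)^n\rangle\cdot v(1,y).
\]
By \eqref{eq.pairing} and stability, both factors are non-zero polynomials whose roots have multiplicity less than $n/2$. Since $|f|<1$ means $|\Phi|<|t|^n$, Lemma \ref{lem.vol} with $r=2$ and $s=n$ gives \eqref{eq.finite}.
\end{proof}

\begin{prop}\label{prop.sphere}
If $u\in V(2\ell)$ is stable and $z=(e_1e_2)^\ell$, then $m_p(u,z)\ne0$ for infinitely many $p$.
\end{prop}

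\begin{proof}
As $T$ fixes $z$, the function $f=f_{u,z}$ descends to a non-constant function on the smooth affine surface $X=G/T$. The map $gT\mapsto([ge_1],[ge_2])$ identifies $X$ with the complement of the diagonal in $\PP^1\times\PP^1$. At the point $([e_1+xe_2],[e_1+ye_2])$, with $t=y-x$, we have
\[
f=t^{-\ell}\Phi(x,t),\qquad
\Phi(x,t)=\big\langle u,(e_1+xe_2)^\ell(e_1+(x+t)e_2)^\ell\big\rangle .
\]
The form
\[
\omega=\frac{dx\wedge dy}{(x-y)^2}=t^{-2}\,dx\wedge dt
\]
is $G$-invariant and regular on $X$. The sphere $\Gamma=K/(K\cap T)$, given by $y=-1/\bar x$, is totally real. Hence $\omega$ restricts to a non-zero multiple of its invariant area form. By Proposition \ref{prop.criterion}, it suffices to verify \eqref{eq.finite}.

The bidisc $|x|,|y|<2$ and its translate by
$\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$
cover the diagonal, so their complement in $X$ is compact. As before, we need only consider the first bidisc. There
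\[
\Phi(x,0)=\langle u,(e_1+xe_2)^{2\ell}\rangle
\]
is non-zero, and its roots have multiplicity less than $\ell$. Lemma \ref{lem.vol} with $r=1$ and $s=\ell$ completes the proof.
\end{proof}

\begin{theorem}\label{dos}
Let $n\ge1$ and suppose that neither of $u,v\in V(n)$ is a nullform. Then $m_p(u,v)\ne0$ for infinitely many $p$.
\end{theorem}

\begin{proof}
Suppose that $u$ is not stable. Then $n=2\ell$ and $u$ has a linear factor of multiplicity exactly $\ell$. After acting by $G$,
\[
u=\sum_{i\ge\ell}u_ie_1^ie_2^{n-i},\qquad u_\ell\ne0 ,
\]
so $\diag(\tau,\tau^{-1})u\to u_\ell z$ as $\tau\to0$, where $z=(e_1e_2)^\ell$. By \S\ref{sec.forms},
\[
m_p(u,v)=u_\ell^p\,m_p(z,v),\qquad p\ge1.
\]
The same reduction applies to $v$. We may thus assume that each of $u,v$ is stable or equal to $z$.

\medskip

\noindent{\sc Case 1.} Both forms are stable. This is Proposition \ref{prop.stable}.

\medskip

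\noindent{\sc Case 2.} Exactly one form is stable. This follows from Proposition \ref{prop.sphere} and \eqref{eq.swap}.

\medskip

\noindent{\sc Case 3.} $u=v=z$. Then $f_{z,z}(g)$ is a non-zero constant times the coefficient of $z$ in $(ae_1+ce_2)^\ell(be_1+de_2)^\ell$, namely
\[
\sum_{i=0}^\ell\binom{\ell}{i}^2(ad)^i(bc)^{\ell-i}.
\]
On $K$ we have $ad=|a|^2$ and $bc=-|b|^2$, so this sum is real. It equals $1$ at the identity. Hence all even moments are non-zero.
\end{proof}

\section{Equations for the nullforms}\label{sec.appl}

\begin{theorem}\label{thm.finite}
Let $n\ge1$ and fix $v\in V(n)$ that is not a nullform. There is $p_0$ such that the common zeros of the invariants
\begin{equation}\label{eq.moments}
m_1(\,\cdot\,,v),\dots,m_{p_0}(\,\cdot\,,v)
\end{equation}
are exactly the nullforms, and $\C[V(n)]^G$ is a finitely generated module over the algebra they generate.

In particular, for each $\ell\ge1$ there are $p_0$ and $M$ such that the real spherical harmonics of degree $\ell$ with prescribed first $p_0$ moments form at most $M$ orbits of $\SO(3)$.
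\end{theorem}

\begin{proof}
By Theorem \ref{thm.main}, the common zeros of all $m_p(\,\cdot\,,v)$ are the nullforms. Finitely many of these polynomials generate the same ideal of $\C[V(n)]$, so Theorem \ref{thm.hilbert} gives the first assertion.

Now take $n=2\ell$ and $v=z$, and let $M$ be the number of elements of a generating set of the module. Once the values of \eqref{eq.moments} are prescribed, there are at most $M$ possibilities for the evaluation homomorphism $\C[V(n)]^G\to\C$. The real spherical harmonics form a $K$-stable real form of $V(n)$. Its $K$-invariant polynomials extend to elements of $\C[V(n)]^G$, and they separate orbits because $K$ is compact.
\end{proof}

\begin{theorem}\label{thm.trans}
For every $k\ge1$ there are $N_0$ and $p_0$ such that, for all $N\ge N_0$ and $u\in V(2k)$, the following are equivalent.
\begin{enumerate}[(i)]
\item $u$ is a nullform.
\item $L_N(u)$ is nilpotent.
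\item $\tr L_N(u)^p=0$ for $1\le p\le p_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
The traces $\tr L_N(u)^p$ are homogeneous invariants of positive degree, so (i) implies (ii). Clearly (ii) implies (iii). For the remaining implication we use the classical limit of spin operators, in the sense of Berezin \cite{Be}, and include the short proof of the formula we need.

Let $\mathsf E,\mathsf H,\mathsf F$ be the usual basis of $\g=\mathfrak{sl}(2)$, and let $\rho_N$ be the action of $U(\g)$ on $V(N)$. The element $\mathsf E^k$ generates a copy of $V(2k)$ in $\mathrm{Sym}^k(\g)$. Fix a corresponding embedding $u\mapsto s_u$, and let $a_u\in U(\g)$ be the symmetrization of $s_u$. For $N\ge k$, the module $V(2k)$ occurs exactly once in $\mathrm{End}(V(N))$, and $\rho_N(\mathsf E^k)\ne0$. Hence
\[
\rho_N(a_u)=c_NL_N(u),\qquad c_N\ne0 .
\]

View $s_u$ as a polynomial on $\g^*$, and define $\lambda\in\g^*$ by $\lambda(\mathsf H)=1$ and $\lambda(\mathsf E)=\lambda(\mathsf F)=0$. The functional $u\mapsto s_u(\lambda)$ is $T$-invariant. It is non-zero, since $\mathsf E^k$ does not vanish on the whole orbit $G\lambda$. By equivariance,
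\[
s_u(g\lambda)=\kappa f_{u,z}(g),\qquad z=(e_1e_2)^k,
\]
for a constant $\kappa\ne0$.

The $K$-average of $a_u^p$ is a central element of $U(\g)$ of degree at most $kp$, and it has the same trace as $a_u^p$ on $V(N)$. Its symbol in degree $kp$ takes the value $\kappa^pm_p(u,z)$ at $\lambda$. The centre is generated by $\mathsf H^2+2\mathsf H+4\mathsf F\mathsf E$, which acts on $V(N)$ by $N(N+2)$ and whose symbol equals $1$ at $\lambda$. Therefore
\begin{equation}\label{eq.classical}
P_{N,p}(u):=\frac{c_N^p}{\kappa^pN^{kp+1}}\tr L_N(u)^p\longrightarrow m_p(u,z)
\qquad (N\to\infty).
\end{equation}
For fixed $p$, this convergence takes place in the finite dimensional space of invariants of degree $p$.

Let $J_1,\dots,J_r$ be homogeneous generators of $\C[V(2k)]^G$ of positive degree. Since $G$ is reductive, the map $J=(J_1,\dots,J_r)$ has closed image in $\C^r$. Thus
\[
A=\big\{J(u):\textstyle\sum_i|J_i(u)|=1\big\}
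\]
is compact. Invariants define continuous functions on $A$, and the convergence in \eqref{eq.classical} is uniform on $A$.

Take $p_0$ from Theorem \ref{thm.finite} with $v=z$. The functions $m_p(\,\cdot\,,z)$, $1\le p\le p_0$, have no common zero on $A$. By compactness, the same holds for $P_{N,p}$, $1\le p\le p_0$, whenever $N$ is large. Finally, if $u$ is not a nullform, then $J(tu)\in A$ for some $t>0$. By homogeneity, $u$ does not satisfy (iii).
\end{proof}

\end{document}
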